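\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[totalwidth=14.5cm,totalheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\AdS}{\mathbb A\mathrm d\mathbb S}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm O}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\id}{\mathrm{id}}
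\newcommand{\G}{\Gamma_{22}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{\emph{Step #1}:}\ }

\begin{document}

\title[A transitioning Coxeter 4-orbifold]{Projective deformations and global rigidity\\ of a transitioning Coxeter 4-orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kerckhoff--Storm right-angled Coxeter group has paths of hyperbolic, Anti-de Sitter and half-pipe representations that collapse to the ideal right-angled cuboctahedron. Riolo and Seppi described the three character varieties near the collapse.

We extend their theorem to $\PGL(5,\R)$, which contains the three geometries, and determine the projective character variety near every point of the paths. These lie in a 7-dimensional component. It meets a 21-dimensional component at the collapse, and a singular 5-dimensional component at the discrete faithful representation. We also prove a global result in the three original geometries. Apart from degenerate configurations, a representation by distinct reflections belongs to the known curve or, in the hyperbolic case only, to one of three new circles.
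\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be the group generated by the reflections in the walls of the ideal right-angled 24-cell, with two opposite walls omitted. Kerckhoff and Storm \cite{KS} found a path of representations of $\G$ in $\Isom(\Hyp^4)$ that starts at the inclusion and ends at a \emph{collapsed} representation $\rho_0$. The latter preserves a copy of $\Hyp^3$, where it acts as the reflection group of the ideal right-angled cuboctahedron. This path is the source of the four-dimensional Dehn fillings of \cite{MR}. Riolo and Seppi \cite{RSa} continued it into Anti-de Sitter (AdS) geometry, through the half-pipe (HP) geometry of Danciger \cite{Dan}.

Let $G$ be one of $\Isom(\Hyp^4)$, $\Isom(\AdS^4)$ and $G_{\HP^4}$, and let $\rho^G_t$ be the corresponding path. The main theorem of \cite{RSb} states that near $[\rho_0]$ the $G$-character variety of $\G$ is the transverse union of the curve $[\rho_t^G]$ and a 12-dimensional ball of deformations of the cuboctahedron.

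That theorem leaves two questions. The transition takes place in real projective geometry, so what is the character variety in $\PGL(5,\R)$? And in each of the three geometries, is the curve $\rho_t^G$ unique globally, or only locally? We address both.

\subsection{The projective character variety of $\G$}

We identify $\PGL(5,\R)$ with $\SL(5,\R)$. The \emph{projective character variety} $\mathcal X$ is the topological quotient of $\Hom(\G,\PGL(5,\R))$ in which representations with the same trace function are identified.

The characters of the three paths lie on a single line $\{\chi_\sigma\}_{\sigma\in\R}\subset\mathcal X$, defined in Section \ref{sec:line}. The character $\chi_\sigma$ is hyperbolic for $0<\sigma<1$, and AdS for $\sigma<0$ or $\sigma>1$. The inclusion of $\G$ has character $\chi_{1/2}$, while $\rho_0$ and the whole HP path have character $\chi_0$. An automorphism of $\G$ exchanges $\chi_\sigma$ and $\chi_{1-\sigma}$.

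\begin{theorem}\label{teo:proj}
The germ of $\mathcal X$ at $\chi_\sigma$ is homeomorphic to the germ at the origin of:
\begin{enumerate}
\item $\R^6\times\{(x,s)\in\R^{15}\times\R\mid sx=0\}$, if $\sigma\in\{0,1\}$;
\item $\R^7$, if $\sigma\notin\{0,\frac12,1\}$;
\item $\{(\tau,\zeta,f_1,f_2,f_3)\in\R\times(\R^2)^4\mid \tau\zeta=0,\ f_1\cdot\zeta=f_2\cdot\zeta=f_3\cdot\zeta=0\}$, if $\sigma=\frac12$.
\end{enumerate}
\end{theorem}

The line thus lies in a smooth 7-dimensional component, given by $x=0$ in (1) and by $\zeta=0$ in (3). The 21-dimensional component $\{s=0\}$ in (1) consists of the projective deformations of the cuboctahedron. The second component in (3) is the 5-dimensional cone of $2\times4$ matrices of rank at most one.

At the collapse we also determine the ideal generated by the relations of $\G$. In the next statement, representation varieties are the analytic spaces defined by these relations, which a priori need not be reduced.

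\begin{theorem}\label{teo:ideal}
The germ of $\Hom(\G,\PGL(5,\R))$ at $\rho_0$ is analytically isomorphic to the germ at the origin of
\[
\R^{23}\times\R^6\times\{(x,u,v)\in\R^{15}\times\R\times\R\mid ux=vx=0\}.
\]
If $G$ is $\Isom(\Hyp^4)$, $\Isom(\AdS^4)$ or $G_{\HP^4}$, the germ of $\Hom(\G,G)$ at $\rho_0$ is analytically isomorphic to that of
\[
\R^{10}\times\{(x,t)\in\R^{12}\times\R\mid tx=0\}.
\]
In each case the germ is reduced, and the first factor is the conjugacy orbit.
\end{theorem}

The second assertion contains \cite[Theorem 1.1]{RSb}; see Remark \ref{rem:RS}.

\subsection{Far from the collapse}

Six of the generators of $\G$ are called \emph{letters}, eight are \emph{positive}, and eight are \emph{negative}. We use the formulas for $\rho^G_t$ for all real $t$, except $t=\pm1$ in the AdS case. In Section \ref{sec:bent} we construct three circles of representations in $\Isom(\Hyp^4)$, which we call \emph{bent}.

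\begin{theorem}\label{teo:global}
Let $G$ be $\Isom(\Hyp^4)$, $\Isom(\AdS^4)$ or $G_{\HP^4}$, and let $\rho\colon\G\to G$ send the generators to $22$ distinct reflections. In the HP case, assume that the positive generators have non-degenerate mirrors, as they do for $\rho_0$. Then one of the following holds:
\begin{enumerate}
\item $\rho$ is conjugate to $\rho_t^G$ for some $t\neq0$;
\item $G=\Isom(\Hyp^4)$ and $\rho$ is conjugate to a point of a bent circle;
\item all the mirrors are asymptotic to a common point at infinity;
\item $G=\Isom(\AdS^4)$ and the six letter mirrors are asymptotic to a common point at infinity.
\end{enumerate}
Moreover, the bent circles lie in the connected component of $\rho_0$ in $\Hom(\G,\Isom(\Hyp^4))$.
\end{theorem}

For faithful representations, no hypothesis on the generators is needed.

\begin{cor}\label{cor:faithful}
Up to conjugation:
\begin{enumerate}
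\item every faithful representation of $\G$ in $\Isom(\AdS^4)=\Or(2,3)$ is the product of some $\rho_t^G$ and a homomorphism $\G\to\{\pm\id\}$;
\item every faithful representation in $\Isom(\Hyp^4)$ is some $\rho_t^G$ or lies on a bent circle;
\item the inclusion is the only discrete faithful representation in $\Isom(\Hyp^4)$.
\end{enumerate}
\end{cor}

\subsection{About the results}

The closest earlier results are the local ones of \cite{KS} and \cite{RSb}. They show that, away from the collapse, the paths have no other small deformations in their own geometry. Theorem \ref{teo:proj} shows that this rigidity fails in projective geometry, where the collapse regenerates along a 6-dimensional family of cuboctahedra. Theorem \ref{teo:global} shows that the two-component picture of \cite{RSb} does not extend to the whole connected component of $\rho_0$ in the hyperbolic case.

We describe projective reflection groups by Cartan matrices, following Vinberg \cite{Vin}. Other projectively flexible cusped 4-polytopes appear in \cite{LMR}, and a singular projective deformation space of a compact Coxeter 4-orbifold appears in \cite{CL}. Porti \cite{Por} describes singularities at reducible characters for 2-orbifold groups, and Choi and Seo \cite{CS} study reflection character varieties of truncation polytopes.

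Our description of the character varieties is not complete. Away from the paths, we classify neither the representations with coinciding mirrors nor the general projective ones. We also do not know whether the bent circles contain faithful representations.

\subsection{A flat bundle on the cube}

We borrow two ideas from \cite{KS,RSb}: to study the letters before the other generators, and to use the rigidity of four-dimensional cusp groups. The new tool is a flat plane bundle on the 1-skeleton of the cube, built from the six letter reflections alone. Adding the other sixteen reflections amounts to splitting this bundle into two flat line bundles. Theorem \ref{teo:global} then comes from the holonomy around the faces of the cube. The singularity at $\chi_{1/2}$ comes from the holonomy around its four Petrie hexagons.

\subsection*{Organisation of the paper}

Section \ref{sec:prelim} fixes the notation and introduces the flat bundle. Section \ref{sec:cuboct} is about the cuboctahedron. Theorem \ref{teo:ideal} and the first two cases of Theorem \ref{teo:proj} are proved in Section \ref{sec:collapse}, and the third case in Section \ref{sec:discrete}. Section \ref{sec:global}, which depends only on Section \ref{sec:prelim}, contains the global results.

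\section{Reflections and cusp groups in projective geometry}\label{sec:prelim}

In this section we describe $\G$ and its representations in terms of the combinatorics of a cube.

\subsection{Reflections}

A vector $h$ and a covector $\alpha$ with $\alpha(h)\ne0$ define the \emph{reflection} $\id-2\,h\otimes\alpha/\alpha(h)$, which we denote by $(h,\alpha)$. The reflections of $\R^n$ form a manifold $\mathcal R_n$ of dimension $2n-2$. We represent projective reflections by these linear lifts. For $n=5$ they differ by a sign from the lifts to $\SL(5,\R)$, which does not affect $\mathcal X$.

Near an involution $g_0$ of a Lie group, the equation $g^2=1$ defines the conjugacy class of $g_0$ with its reduced structure, because $\ker(1+\mathrm{Ad}\,g_0)=\mathrm{im}(1-\mathrm{Ad}\,g_0)$. Moreover,
\[
[h\otimes\alpha,h'\otimes\alpha']=\alpha(h')\,h\otimes\alpha'-\alpha'(h)\,h'\otimes\alpha .
\]
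So two distinct reflections commute if and only if $\alpha(h')=\alpha'(h)=0$. Near such a pair, these two functions generate the same ideal as the commutation relation.

We use two standard facts. First, $\PGL(n,\R)$ acts freely and properly by conjugation on absolutely irreducible tuples of matrices; see \cite[Section 1]{JM}. Second, a semisimple representation is determined up to conjugacy by its character, and lies in the orbit closure of every representation with that character.

\subsection{The group $\G$}

Let $e_0,\dots,e_4$ be the standard basis of $V=\R^5$. We write $V=W\oplus\R e$, where $W=\Span(e_0,\dots,e_3)$ and $e=e_4$, and denote the last coordinate by $e^*$. The space $W$ carries the Minkowski product $\langle\cdot,\cdot\rangle$, with $e_0$ timelike, and we set $h^\flat=\langle h,\cdot\rangle$. Covectors of $W$ are extended by zero on $e$.

Consider the cube $[-1,1]^3\subset\Span(e_1,e_2,e_3)$. Its vertices are denoted by $i,j\in\{\pm1\}^3$, and $\epsilon_i=i_1i_2i_3$. We fix a base vertex $o$. Faces are denoted by their centres $X,Y,Z\in\{\pm e_a\}$, where the index $a\in\{1,2,3\}$ is read modulo 3. We write $i\in X$ if $i\cdot X=1$, and $ij=X\cap Y$ for an edge.

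The group $\G$ is generated by 22 involutions: a letter $X$ for each face, and a positive and a negative generator $i^+,i^-$ for each vertex. The other relations are:
\begin{itemize}
\item $X$ commutes with $i^+$ and $i^-$ if $i\in X$, and $i^+$ commutes with $i^-$ (\emph{vertex relations});
\item $i^+$ commutes with $j^-$ if $ij$ is an edge (\emph{edge relations}).
\end{itemize}
This is the presentation of \cite[Section 4.1]{RSb}. For a representation by reflections, we write $(\ell_X,\lambda_X)$, $(p_i,\pi_i)$ and $(m_i,\mu_i)$ for the images of $X$, $i^+$ and $i^-$.

A \emph{sextuple} is a family of reflections $(\ell_X,\lambda_X)$ indexed by the faces. After normalising $\lambda_X(\ell_X)=1$, its \emph{Cartan matrix} $C$ has entries $c_{XY}=\lambda_X(\ell_Y)$. It is defined up to conjugation by diagonal matrices, which we call \emph{rescaling}.

\subsection{A line of characters}\label{sec:line}

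The unit vectors
\[
\bar\ell_X=e_0+\sqrt2\,X,\qquad \bar w_i=\epsilon_i(\sqrt2\,e_0+i)
\]
are normal to the faces of the ideal right-angled cuboctahedron. We have $\langle\bar w_i,\bar\ell_X\rangle=0$ exactly when $i\in X$. For each edge $ij=X\cap Y$,
\begin{equation}\label{eq:edge}
\langle\bar\ell_X,\bar\ell_Y\rangle=-1,\qquad\langle\bar w_i,\bar w_j\rangle=1,\qquad \bar w_i-\bar w_j=\sqrt2\,\epsilon_i(\bar\ell_X+\bar\ell_Y).
\end{equation}
Hence, for $uv\ne-1$, we obtain a representation $\rho_{u,v}$ by setting
\begin{equation}\label{eq:rho}
X\mapsto(\bar\ell_X,\bar\ell_X^\flat),\qquad i^+\mapsto(e+u\bar w_i,\ e^*+v\bar w_i^\flat),\qquad i^-\mapsto(\bar w_i-ve,\ \bar w_i^\flat-ue^*).
\end{equation}

Let $\kappa=1,-1,0$ according to whether $G$ is $\Isom(\Hyp^4)$, $\Isom(\AdS^4)$ or $G_{\HP^4}$. As in \cite{RSb}, $G<\GL(V)$ is the group preserving the form $q_\kappa=-x_0^2+x_1^2+x_2^2+x_3^2+\kappa x_4^2$, each sheet of $\{q_\kappa=-1\}$ if $\kappa\geq0$, and the pair $\{\pm e\}$ if $\kappa=0$. Then $\rho_t^G=\rho_{\kappa t,t}$ takes values in $G$. Up to a linear change of the parameter, these are the paths of \cite{KS,RSb}, and $\rho_0=\rho_{0,0}$.

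Conjugation by $\mathrm{diag}(1,1,1,1,c)$ sends $\rho_{u,v}$ to $\rho_{u/c,cv}$. So the character of $\rho_{u,v}$ depends only on $uv$, and we call it $\chi_\sigma$, where $\sigma=uv/(1+uv)$. The automorphism of $\G$ exchanging $i^+$ with $i^-$ sends $\rho_{u,v}$ to $\rho_{-1/v,-1/u}$, hence $\chi_\sigma$ to $\chi_{1-\sigma}$. We define $\chi_1$ as the image of $\chi_0$.

\subsection{Cusp rigidity}

The six generators $X,Y,i^\pm,j^\pm$ attached to an edge $ij=X\cap Y$ generate a product of three infinite dihedral groups. The next lemma is a global and projective version of \cite[Lemma 5.3]{KS} and \cite[Section 3.3]{RSb}. We set
\[
n_{ij}=\ell_Y-c_{XY}\ell_X .
\]

\begin{lemma}\label{lem:cusp}
Let $\rho$ send these six generators to distinct reflections of $V$. Suppose that in each of the pairs $\{X,Y\}$, $\{i^+,j^+\}$, $\{i^-,j^-\}$ the two vectors are independent, and so are the two covectors. Then
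\[
c_{XY}c_{YX}=1,\qquad p_j\in\Span(p_i,n_{ij}),\qquad m_j\in\Span(m_i,n_{ij}).
\]
\end{lemma}

\begin{proof}
We have $V=\R p_i\oplus\R m_i\oplus\R\ell_X\oplus\Pi$, where $\Pi$ is the plane on which $\pi_i$, $\mu_i$ and $\lambda_X$ vanish. By the commutation relations, $p_j\in\R p_i+p'$ and $m_j\in\R m_i+m'$ with $p',m'\in\Pi$. Also $n_{ij}\in\Pi$. By hypothesis these three vectors are non-zero, and so are the restrictions of $\pi_j$ and $\mu_j$ to $\Pi$. Now $\pi_j$ kills $m'$ and $n_{ij}$, while $\mu_j$ kills $p'$ and $n_{ij}$. So the three vectors are proportional. Since $\lambda_Y(p')=0$, we get $0=\lambda_Y(n_{ij})=1-c_{XY}c_{YX}$.
\end{proof}

\subsection{The flat bundle}

\begin{defi}[Cusped sextuple]
A sextuple is \emph{cusped} if $c_{XY}c_{YX}=1$ for all adjacent faces, and the $3\times3$ Cartan matrix of the faces at each vertex is invertible.
\end{defi}

Let $L_i$ be the common kernel of the $\lambda_X$ with $i\in X$, and let $L_i^*$ be the annihilator of the corresponding $\ell_X$. When the $3\times3$ matrix at $i$ is invertible, these spaces have codimension three and are dual to each other.

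For a cusped sextuple, $n_{ij}$ lies in $\ker\lambda_X\cap\ker\lambda_Y$. In that space it spans a complement to both $L_i$ and $L_j$. Projection along $n_{ij}$ is therefore an isomorphism $T_{ij}\colon L_i\to L_j$, with inverse $T_{ji}$. We regard these maps as the parallel transport of a flat bundle $L$ on the 1-skeleton of the cube. Since $L_j^*$ kills $n_{ij}$,
\begin{equation}\label{eq:transport}
\alpha(T_{ij}h)=\alpha(h)\qquad\text{for }h\in L_i,\ \alpha\in L_j^*.
\end{equation}

\begin{lemma}\label{lem:split}
Consider the extensions of a cusped sextuple in $V$ to representations of $\G$ by reflections, in which commuting generators have distinct images. They correspond bijectively to the parallel splittings $L_i=\R p_i\oplus\R m_i$.
\end{lemma}

\begin{proof}
The vertex relations say that $(p_i,m_i)$ is a basis of $L_i$ and that, up to scale, $(\pi_i,\mu_i)$ is the dual basis of $L_i^*$. By \eqref{eq:transport}, the edge relations $\mu_j(p_i)=\pi_j(m_i)=0$ say that $T_{ij}p_i\in\R p_j$ and $T_{ij}m_i\in\R m_j$.
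\end{proof}

\section{Projective deformations of the cuboctahedron}\label{sec:cuboct}

In this section we study sextuples in the 4-dimensional space $W$, near $b_0=(\bar\ell_X,\bar\ell_X^\flat)_X$.

\subsection{Fifteen coordinates}

The sextuple $b_0$ is absolutely irreducible, since an invariant subspace either lies in all the mirrors or contains one, hence all, of the $\bar\ell_X$. So $\mathcal R_4^6/\PGL(4,\R)$ is a manifold of dimension $36-15=21$ near $b_0$. Let $\mathcal B$ be a small neighbourhood of $b_0$ in it. For $b\in\mathcal B$, the lines $L_i=\R w_i$ and $L_i^*=\R\omega_i$ determine a reflection $(w_i,\omega_i)$ commuting with the three letters at $i$. Thus $\mathcal B$ is the local projective deformation space of the reflection group of the cuboctahedron. Likewise, let $\mathcal B^h$ be a small transversal at $b_0$ to the $\Or(1,3)$-orbit in the space of sextuples of hyperbolic reflections. It has dimension $18-6=12$.

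Let $x_1,\dots,x_{12}$ be the functions $c_{XY}c_{YX}-1$, one for each edge. For each axis $a$, list cyclically the four faces $Y_1,\dots,Y_4$ parallel to it, and set
\[
x_{12+a}=c_{Y_1Y_2}c_{Y_2Y_3}c_{Y_3Y_4}c_{Y_4Y_1}-1.
\]
These functions are invariant under rescaling and vanish at $b_0$. Let $\mathcal M\subset\mathcal B$ be their common zero set. We also need the plane of linear relations among the $\bar\ell_X$,
\[
E=\Big\{k\in\R^6\ \Big|\ k_X=k_{-X},\ \sum k_X=0\Big\}.
\]
For $k\in E$ we write $k_a=k_{\pm e_a}$.

\begin{lemma}\label{lem:coord}
The functions $x_1,\dots,x_{12}$ are coordinates on $\mathcal B^h$, and $dx_1,\dots,dx_{15}$ are independent on $\mathcal B$. So $\mathcal M$ is a $6$-manifold. Its tangent vectors at $b_0$ are uniquely represented by the variations
\begin{equation}\label{eq:TM}
\dot c_{XY}=-\dot c_{YX}=-r\cdot(X+Y)\quad(X=\pm e_a,\ Y=\pm e_{a+1}),\qquad \dot c_{-X,X}=\delta\cdot X,
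\end{equation}
where $r,\delta\in\R^3$ and the two signs are independent.
\end{lemma}

\begin{proof}
A Cartan matrix of rank four determines its sextuple in $W$ up to conjugation. The variations $\dot c_{XY}=\dot\lambda_X(\bar\ell_Y)+\bar\ell_X^\flat(\dot\ell_Y)$ at $b_0$ are exactly the matrices with zero diagonal that vanish on $E\times E$ as bilinear forms. The hyperbolic variations are the symmetric ones. Let $S_{aa'}$ be the sum of the four entries of $\dot C$ in rows $\pm e_a$ and columns $\pm e_{a'}$. The condition on $E\times E$ says that the bilinear form $S$ vanishes on the plane $k_1+k_2+k_3=0$.

Prescribe arbitrary symmetric entries $\dot c_{XY}$ for adjacent faces. Write $S_{aa'}=g_a+g_{a'}$ for $a\ne a'$, and set $\dot c_{e_a,-e_a}=\dot c_{-e_a,e_a}=g_a$. The condition holds, so $dx_1,\dots,dx_{12}$ are independent on $\mathcal B^h$. Next, set $\dot c_{Y_lY_{l+1}}=-\dot c_{Y_{l+1}Y_l}=1$ along the cycle defining $x_{12+a}$, and all other entries zero. Then $S=0$, and $dx_{12+a}$ is the only one of the fifteen differentials that is non-zero. This proves independence on $\mathcal B$.

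The variations \eqref{eq:TM} have $S=0$ and are killed by all the $dx_l$. The cyclic sum of their entries over the three faces at $i$ is $-2r\cdot i$, and it is unchanged by infinitesimal rescaling. If \eqref{eq:TM} is an infinitesimal rescaling, then $r=0$. The rescaling is then trivial, so $\delta=0$. These variations therefore fill $T_{b_0}\mathcal M$.
\end{proof}

By Lemma \ref{lem:coord}, we can realise $\mathcal B$ as an analytic transversal in $\mathcal R_4^6$ containing $\mathcal B^h$. We write its points as $b=(\ell^b_X,\lambda^b_X)_X$, with $\langle\ell_X^b,\ell_X^b\rangle=\lambda^b_X(\ell^b_X)=1$.

\subsection{The holonomy of a face}

\begin{lemma}\label{lem:holonomy}
For a cusped sextuple in a $4$-dimensional space, the holonomy of the line bundle $L$ along the edges $X\cap Y_1,\dots,X\cap Y_4$ of a face $X$ is $c_{Y_1Y_2}c_{Y_2Y_3}c_{Y_3Y_4}c_{Y_4Y_1}$. In particular it is the same for $X$ and $-X$.
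\end{lemma}

\begin{proof}
Rescale so that $c_{XY_l}=c_{Y_lX}=-1$, and set $n_l=\ell_X+\ell_{Y_l}$. Then $g_{ll'}:=\lambda_{Y_l}(n_{l'})=c_{Y_lY_{l'}}-1$. Let $h_l\in h_{l-1}+\R n_l$ be the successive transports of a non-zero vector, with $h_l$ at the vertex $X\cap Y_l\cap Y_{l+1}$. In the 3-dimensional space $\ker\lambda_X$, set $\Delta_l=\det(h_l,n_l,n_{l+1})\neq0$.

The covector $\det(h_l,n_l,\cdot)=\det(h_{l-1},n_l,\cdot)$ is proportional to $\lambda_{Y_l}$. Evaluating it on $n_{l\pm1}$ gives $\Delta_l/g_{l,l+1}=-\Delta_{l-1}/g_{l,l-1}$. So the holonomy is
\[
\frac{\Delta_4}{\Delta_0}=\prod_l\frac{g_{l,l+1}}{g_{l+1,l}}=\prod_l(-c_{Y_lY_{l+1}}).\qedhere
\]
\end{proof}

Set $\beta_{ij}=\omega_i(w_j)$. We normalise $w_i$ and $\omega_i$, analytically in $b$ and close to $\bar w_i$ and $\bar w_i^\flat$, by requiring $\langle w_o,w_o\rangle=1$, $\beta_{ii}=1$, and $\beta_{ij}=\beta_{ji}$ along a spanning tree of the cube. On $\mathcal B^h$ this gives $\omega_i=w_i^\flat$.

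If $b$ is cusped, then $T_{ij}w_i=\beta_{ji}w_j$ by \eqref{eq:transport}, so $\beta_{ij}=1$ along the tree. On $\mathcal M$ the holonomy is trivial by Lemma \ref{lem:holonomy}. Hence, for every edge,
\begin{equation}\label{eq:beta}
\beta_{ij}-1\in(x_1,\dots,x_{15}).
\end{equation}
In particular the differential of $\beta_{ij}$ at $b_0$ is a linear function of $\xi=(dx_1,\dots,dx_{15})$. We denote it by $\dot\beta_{ij}(\xi)$.

\subsection{A linear isomorphism}

Let $\R^{24}$ be the space of functions on oriented edges, and let $\R^8/\R$ be the space of functions on vertices modulo constants.

\begin{lemma}\label{lem:Lambda}
The map $\Lambda\colon E\times\R^8/\R\times\R^{15}\to\R^{24}$ given by
\[
\Lambda(z,u,\xi)_{ij}=\sqrt2\,\epsilon_i(z_X+z_Y)+u_i-u_j+\dot\beta_{ji}(\xi),\qquad ij=X\cap Y,
\]
is an isomorphism. So is the map $\Lambda'$ obtained by replacing $\dot\beta_{ji}$ with $\dot\beta_{ij}$.
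\end{lemma}

\begin{proof}
The dimensions agree, so we prove injectivity. By \eqref{eq:edge}, the vector $w_i-w_j-\sqrt2\epsilon_i(\ell^b_X+\ell^b_Y)$ and the analogous covector vanish at $b_0$. Their pairing
\[
2-\beta_{ij}-\beta_{ji}+2(2+c_{XY}+c_{YX})
\]
thus vanishes to second order. So $\dot\beta_{ij}+\dot\beta_{ji}=-2\xi_l$, where $l$ is the index of the edge.

Suppose $\Lambda(z,u,\xi)=0$. Adding the entries $ij$ and $ji$ gives $\xi_1=\dots=\xi_{12}=0$, so $\xi$ comes from a vector tangent to the cusped sextuples. Now add the entries around the faces $e_a$ and $-e_a$, following the order $Y_1,\dots,Y_4$ in both cases. By Lemma \ref{lem:holonomy}, the last term contributes $\xi_{12+a}$ for both faces. The first term contributes
\begin{equation}\label{eq:circ}
\pm2\sqrt2\,(z_{a+1}-z_{a+2}),
\end{equation}
with opposite signs for the two faces. Hence $\xi=0$ and $z_1=z_2=z_3$, so $z=0$. Then $u$ is constant. The same argument applies to $\Lambda'$.
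\end{proof}

\section{The character variety along the line}\label{sec:collapse}

In this section we prove Theorem \ref{teo:ideal} and cases (1) and (2) of Theorem \ref{teo:proj}.

\subsection{A slice}\label{sec:slice}

For $b\in\mathcal B$ and small $y,z\in E$, consider the sextuple in $V$ given by
\begin{equation}\label{eq:slice}
\ell_X=\ell_X^b+y_Xe,\qquad\lambda_X=\lambda_X^b+z_Xe^*.
\end{equation}
Let $\mathfrak g'=\mathfrak{sl}(W)\oplus\Hom(W,\R e)\oplus\Hom(\R e,W)$, of dimension 23. At $b_0$, its last two summands move $y$ and $z$ by the vectors $(\alpha(\bar\ell_X))_X$ with $\alpha\in W^*$. These form the orthogonal complement $E^\perp\subset\R^6$. So conjugating \eqref{eq:slice} by $\exp\mathfrak g'$ gives analytic coordinates on $\mathcal R_5^6$ near $b_0$.

Define $\eta_i\in\ker\omega_i\subset W$ and $\theta_i\in W^*$ by
\[
\lambda_X^b(\eta_i)=-z_X,\qquad\theta_i(\ell_X^b)=-y_X\qquad(i\in X),\qquad\theta_i(w_i)=0,
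\]
and set $N_i=1+\theta_i(\eta_i)$. Then $(w_i,e+\eta_i)$ is a basis of $L_i$, with dual basis $(\omega_i,(e^*+\theta_i)/N_i)$. The vertex relations have independent differentials. Near any $\rho_{u,v}$, their solutions are parametrised by real numbers $u_i,v_i$:
\begin{align*}
p_i&=e+\eta_i+u_iw_i,& m_i&=N_iw_i-v_i(e+\eta_i),\\
\pi_i&=e^*+\theta_i+v_i\omega_i,&\mu_i&=N_i\omega_i-u_i(e^*+\theta_i).
\end{align*}
So near $\rho_{u,v}$ the analytic space $\Hom(\G,\PGL(5,\R))$ is the product of $\mathfrak g'$ and a slice $\mathcal S$. The slice is defined in the variables $(b,y,z,u_i,v_i)$ by the 48 functions
\begin{equation}\label{eq:F}
\begin{aligned}
F_{ij}=\mu_j(p_i)&=N_j\big(\omega_j(\eta_i)+u_i\beta_{ji}\big)-u_j\big(1+\theta_j(\eta_i)+u_i\theta_j(w_i)\big),\\
F'_{ij}=\pi_i(m_j)&=N_j\big(\theta_i(w_j)+v_i\beta_{ij}\big)-v_j\big(1+\theta_i(\eta_j)+v_i\omega_i(\eta_j)\big).
\end{aligned}
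\end{equation}
Note that $\eta_i$ is linear in $z$ and $\theta_i$ is linear in $y$. At $b=b_0$, \eqref{eq:edge} gives
\begin{equation}\label{eq:first}
\omega_j(\eta_i)=\sqrt2\,\epsilon_i(z_X+z_Y),\qquad\theta_i(w_j)=\sqrt2\,\epsilon_i(y_X+y_Y).
\end{equation}
Both expressions change sign when $i$ and $j$ are exchanged.

We write $\rho_{b,u,v}$ for the point with $y=z=0$, $u_i=u$ and $v_i=v$. By \eqref{eq:beta}, it belongs to $\mathcal S$ if $b\in\mathcal M$ or $u=v=0$.

\subsection{The ideal at the collapse}

\begin{proof}[Proof of Theorem \ref{teo:ideal}]
We work in the ring of analytic germs at $(b_0,0,0,0,0)$, with maximal ideal $\mathfrak m$. Let $J$ be the ideal generated by
\[
y,\quad z,\quad u_i-u_o,\quad v_i-v_o,\quad u_ox_l,\quad v_ox_l\qquad(1\le l\le15).
\]
By \eqref{eq:beta} and \eqref{eq:F}, the functions $F_{ij}$ and $F'_{ij}$ lie in $J$. Every term of $F_{ij}$ that involves $\theta_j$ lies in $\mathfrak mJ$, and so does every term of $F'_{ij}$ that involves $\eta_j$. Using \eqref{eq:first}, we get
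\[
F\equiv\Lambda\big(z,(u_i),u_ox\big),\qquad F'\equiv\Lambda'\big(y,(v_i),v_ox\big)\pmod{\mathfrak mJ}.
\]
By Lemma \ref{lem:Lambda}, the 48 functions span $J/\mathfrak mJ$. By Nakayama's lemma, they generate $J$. Since $x_1,\dots,x_{15}$ are part of a coordinate system on the 21-manifold $\mathcal B$, this is the first assertion.

Now let $G$ be one of the three other groups. The sextuples of reflections of $G$ near $b_0$ form a 24-manifold. As in Section \ref{sec:slice}, it is locally the product of the 10-dimensional group $G$ and the set of sextuples \eqref{eq:slice} with $b\in\mathcal B^h$ and $z=\kappa y$. The vertex relations again cut out a manifold, parametrised as above with $u_i=\kappa v_i$. So the ideal of the slice for $G$ is the restriction of $J$. Since $x_1,\dots,x_{12}$ are coordinates on $\mathcal B^h$, this restriction is generated by $y$, the $v_i-v_o$, and $v_ox_1,\dots,v_ox_{12}$. This is the second assertion, with $t=v_o$.

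Each of these ideals is the intersection of two ideals generated by coordinates, so the germs are reduced.
\end{proof}

\begin{remark}\label{rem:RS}
Suppose an element of $G$ conjugates one point of the slice for $G$ to another. The letters force it to preserve $W$ and $\R e$, and to be scalar on $W$. In the identity component of $G$, only the identity does this. So the quotient of $\Hom(\G,G)$ by the identity component is $\{tx=0\}\subset\R^{12}\times\R$ near $[\rho_0]$, and $\mathrm{diag}(1,1,1,1,-1)$ acts by $t\mapsto-t$. This recovers \cite[Theorem 1.1]{RSb}.
\end{remark}

\subsection{The Zariski tangent space}

At the point $\rho_{u,v}$, equations \eqref{eq:F} and \eqref{eq:first} give
\[
dF=\Lambda\big(z+u^2y,(\dot u_i),u\xi\big),\qquad dF'=\Lambda'\big(y+v^2z,(\dot v_i),v\xi\big).
\]
Suppose $uv\ne0$. By Lemma \ref{lem:Lambda}, the Zariski tangent space of $\mathcal S$ is defined by
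\begin{equation}\label{eq:tangent}
\dot b\in T_{b_0}\mathcal M,\qquad \dot u_i=\dot u_o,\qquad\dot v_i=\dot v_o,\qquad z+u^2y=y+v^2z=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo:proj} --- cases (1) and (2)]
By symmetry we may assume $\sigma\neq1$. In case (2) we have $uv\notin\{0,\pm1\}$, so \eqref{eq:tangent} forces $y=z=0$. The tangent space is then that of the 8-manifold $\{\rho_{b,u,v}\mid b\in\mathcal M\}\subset\mathcal S$. So $\mathcal S$ locally coincides with this manifold. In case (1) we have seen that $\mathcal S$ consists, near $\rho_0$, of the $\rho_{b,u,v}$ with $ux=vx=0$.

It remains to pass to characters. Let $\mathcal S'$ be a small neighbourhood in $\mathcal S$, defined in case (1) by $b\in\mathcal B$ and $|u|,|v|<\varepsilon$. As in Section \ref{sec:line}, the character of $\rho_{b,u,v}$ depends only on $(b,uv)$. Conversely, its restriction to the letters determines $b$. It then determines $uv$, because for $i\notin X$
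\[
\mathrm{tr}\,\rho_{b,u,v}(i^+X)=1+\frac{4uv}{1+uv}\,\omega_i(\ell^b_X)\lambda^b_X(w_i),\qquad \omega_i(\ell^b_X)\lambda^b_X(w_i)\ne0.
\]

By the product structure, the conjugation map $\PGL(5,\R)\times\mathcal S'\to\Hom(\G,\PGL(5,\R))$ is open. Let $U$ be its image. Each character of $U$ has a semisimple representative in $\mathcal S'$, since $\rho_{b,0,0}$ is semisimple and $\rho_{b,u,v}$ is absolutely irreducible for $uv\neq0$. As $U$ is open and invariant, it contains every representation with such a character.

So $U$ projects to an open subset of $\mathcal X$, on which $(b,s)=(b,uv)$ is continuous and injective. The inverse is continuous, because $u$ and $v$ can be chosen continuously in $s$. The image is a neighbourhood of the base point in $\{sx=0\}\subset\mathcal B\times\R$ in case (1), and in $\mathcal M\times\R$ in case (2).
\end{proof}

\section{The singularity at the discrete representation}\label{sec:discrete}

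In this section we prove case (3) of Theorem \ref{teo:proj}. All representations are close to the inclusion $\rho_*=\rho_{1,1}$, so by Lemma \ref{lem:cusp} their sextuples are cusped. Since $\rho_*$ is absolutely irreducible, $\mathcal X$ is locally an analytic subset of the manifold $\mathcal R_5^{22}/\PGL(5,\R)$. Its Zariski tangent space $\mathcal T$ is the quotient of \eqref{eq:tangent} by the direction of diagonal conjugation. Here $z=-y$ is arbitrary, so $\dim\mathcal T=9$.

\subsection{Self-duality}

The antipodal map of the cube induces a permutation $s\mapsto-s$ of the generators. Define an involution $\iota$ on representations, and on sextuples, by $(\iota\rho)(s)=\rho(-s)^{\mathsf T}$. We call its fixed points \emph{self-dual}. Let $B$ be the negative of the Euclidean product on $V$. Self-duality means that the covector of $s$ is $B$-dual to the vector of $-s$, up to scale. We have
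\[
B(\bar\ell_{-X},\cdot)=\bar\ell_X^\flat,\qquad B(\bar w_{-i},\cdot)=-\bar w_i^\flat,\qquad B(e,\cdot)=-e^*,
\]
so $\rho_*$ is self-dual.

\begin{lemma}\label{lem:selfdual}
Near $\chi_{1/2}$, the space $\mathcal X$ is homeomorphic to the space of self-dual representations modulo $\SO(5)$.
\end{lemma}

\begin{proof}
We first show that $\iota$ acts trivially on $\mathcal T$. Restriction to the letters maps $\mathcal T$ equivariantly to the normal space $T_{b_0}\mathcal B\oplus E\oplus E$ of the orbit of $b_0$. The kernel is tangent to the line $\chi_\sigma$, which is fixed because every $\rho_{t,t}$ is self-dual. The image is $T_{b_0}\mathcal M\oplus\{z=-y\}$. Now $\iota$ acts on Cartan matrices by $c_{XY}\mapsto c_{-Y,-X}$, which fixes \eqref{eq:TM}. It acts on $E\oplus E$ by $(y,z)\mapsto(-z,-y)$. So the involution $\iota$ is trivial on the kernel and on the image, hence on $\mathcal T$.

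Choose local coordinates on $\mathcal R_5^{22}/\PGL(5,\R)$ in which $\iota$ is linear. The set $\mathcal X$ lies in a submanifold tangent to $\mathcal T$, so the projection to the $(+1)$-eigenspace is locally injective on $\mathcal X$. Since $\chi$ and $\iota\chi$ have the same projection, they are equal.

Thus $\iota\rho=g\rho g^{-1}$ for a unique $g\in\SL(5,\R)$, which is close to $\id$ and continuous in $\rho$. Applying $\iota$ again, Schur's lemma gives $g=g^{\mathsf T}$. Then $g^{1/2}\rho g^{-1/2}$ is self-dual. By Schur's lemma again, an element of $\SL(5,\R)$ conjugating two self-dual representations is orthogonal.
\end{proof}

\subsection{Self-dual sextuples}

A self-dual sextuple is determined by the six lines $\R\ell_X$, so these sextuples form a 24-manifold. Fix a 14-dimensional analytic transversal to the $\SO(5)$-orbit of $b_0$. Its tangent space is the $\iota$-fixed part of $T_{b_0}\mathcal B\oplus E\oplus E$. On it, antipodal edges give the same equation $c_{XY}c_{YX}=1$. By Lemma \ref{lem:coord}, the resulting six equations are independent. So the cusped sextuples in the transversal form an 8-manifold $\mathcal N$, with
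\[
T_{b_0}\mathcal N=T_{b_0}\mathcal M\oplus\{z=-y\}.
\]

Normalise $\lambda_X=B(\ell_{-X},\cdot)$ and $B(\ell_X,\ell_{-X})=1$. For adjacent faces we have $c_{-X,-Y}=c_{YX}=c_{XY}^{-1}$. So for $X=\pm e_a$ and $Y=\pm e_{a+1}$ we can write $\log(-c_{XY})=r'\cdot X+r''\cdot Y$, with $r',r''\in\R^3$. Multiplying $\ell_X$ by $\exp((r'-r'')\cdot X/2)$, we obtain
\begin{equation}\label{eq:normal}
c_{XY}=c_{YX}^{-1}=-\exp\big(r\cdot(X+Y)\big)\qquad(X=\pm e_a,\ Y=\pm e_{a+1})
\end{equation}
for some $r\in\R^3$. Set $\delta_a=(c_{-e_a,e_a}-c_{e_a,-e_a})/2$. By \eqref{eq:TM}, we have $c_{-X,X}=-3+\delta\cdot X$ to first order on $\mathcal N$.

Let $k\in\R^6$ be the vector of signed maximal minors of $(\ell_X)_X$. Then $\sum k_X\ell_X=0$, and $k\neq0$ exactly when the $\ell_X$ span $V$. Let $\zeta\in E$ be the orthogonal projection of $k$. At $b_0$ the differential of $k$ depends only on $y$, takes values in $E$, and is injective in $y$. Hence $(r,\delta,\zeta)$ are coordinates on $\mathcal N$.

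The Cartan matrix of $b_0$ has kernel $E$ and image $E^\perp$. So for each $\zeta'\in E$ there is a unique $K\zeta'\in\zeta'+E^\perp$ with $CK\zeta'\in E$. The linear map $K$ depends analytically on the point of $\mathcal N$. Since $Ck=0$, we have $k=K\zeta$. Equating the entries $e_a$ and $-e_a$ of $CK\zeta'$ gives, to first order on $\mathcal N$,
\begin{equation}\label{eq:K}
(K\zeta')_{e_a}-(K\zeta')_{-e_a}=\tfrac12\delta_a\zeta'_a+r_a(\zeta'_{a+1}-\zeta'_{a-1}).
\end{equation}

If $\zeta=0$, the $\ell_X$ span a hyperplane and the $\lambda_X$ kill its $B$-orthogonal line. Then $L$ has trivial holonomy, by Lemma \ref{lem:holonomy} and \eqref{eq:normal}.

For $h'\in L_{-j}$, the covector $B(\cdot,h')$ lies in $L_j^*$. So $B$ pairs $L_j$ and $L_{-j}$ perfectly, and by \eqref{eq:transport} this pairing is parallel:
\begin{equation}\label{eq:parallel}
B(T_{ij}h,T_{-i,-j}h')=B(h,h')\qquad(h\in L_i,\ h'\in L_{-i}).
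\end{equation}
A parallel splitting defines a self-dual representation exactly when $B(p_{-j},m_j)=0$ for all $j$. By \eqref{eq:parallel}, it is enough to check this for $j=o$.

\subsection{The Petrie hexagons}

For each of the four vertices $i$ with $\epsilon_i=1$, the six vertices other than $\pm i$ form a \emph{Petrie hexagon} $P_i$. Its edges are the $X\cap Y$ with $i\cdot X=-i\cdot Y$. Each face contains three consecutive vertices of $P_i$. Define a linear form on $\R^6$ by
\[
\Phi_i(k)=\sum_X(i\cdot X)\exp\big((r\times i)\cdot X\big)\,k_X.
\]

\begin{lemma}\label{lem:hexagon}
Consider a sextuple in $\mathcal N$, and let $H$ be the holonomy of $L$ around $P_i$.
\begin{enumerate}
\item If the sextuple extends to a self-dual representation, then $H=\id$.
\item If $\zeta\ne0$, then $H=\id$ if and only if $\Phi_i(k)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Base the hexagon at $j$, and let $T\colon L_j\to L_{-j}$ be the transport along its first half. The second half is antipodal to the first, so \eqref{eq:parallel} gives $B(Th,Hh')=B(h,Th')$. Therefore
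\[
A(h,h'):=B(Th,h')-B(h,Th')=B(Th,h'-Hh').
\]
The form $A$ is alternating on the plane $L_j$, and has the same rank as $\id-H$. So $H=\id$ as soon as $H$ fixes a non-zero vector. In case (1) we have $A(p_j,m_j)=0$, so $A=0$ and $H=\id$.

For (2), let $n_1,\dots,n_6$ be the vectors $\ell_Y-c_{XY}\ell_X$ along the hexagon. Let $R\subset\R^6$ be their space of linear relations. Lift each $n_l$ to the same combination $\hat n_l$ of the standard basis of $\R^6$. The edges of $P_i$ join the six faces in a cycle, so any five of the $\hat n_l$ are independent.

If $X=\pm e_a$, $Y=\pm e_{a+1}$ and $i\cdot X=-i\cdot Y$, then $i\times(Y-X)=X+Y$. By \eqref{eq:normal}, this says that $\Phi_i(\hat n_l)=0$. So the $\hat n_l$ span $\ker\Phi_i$. The kernel of the map $\R^6\to V$ defined by the $\ell_X$ is $\R k$. Hence $\dim R=2$ if $\Phi_i(k)=0$, and $\dim R=1$ otherwise.

A parallel section along $P_i$ is a closed polygon $h_l=h_{l-1}+t_ln_l$, with $t\in R$, on which each $\lambda_X$ vanishes at the three vertices in $X$. It is determined by $t$, because the $\lambda_X$ span $V^*$. So $H=\id$ implies $\dim R=2$.

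Conversely, if $\dim R=2$, the closed polygons $(h_0,t)\in V\times R$ form a 7-dimensional space. On any of them, $\lambda_X$ takes the same value at the three vertices in $X$. So only six linear conditions remain, and there is a non-zero parallel section. Hence $H=\id$.
\end{proof}

The four hexagons impose only three conditions.

\begin{lemma}\label{lem:three}
There are coordinates $(f_1,f_2,f_3,\zeta)\in(E^*)^3\times E$ on $\mathcal N$, centred at $b_0$, in which the four equations $\Phi_i(k)=0$ are equivalent to $f_1(\zeta)=f_2(\zeta)=f_3(\zeta)=0$.
\end{lemma}

\begin{proof}
We claim that
\[
\sum_{\epsilon_i=1}\cosh(r\cdot i)\,\Phi_i=0.
\]
The coefficient of $k_{e_1}$ is $\sum i_1\cosh(r\cdot i)\exp(r_2i_3-r_3i_2)$. The two terms with $i_1=1$ add up to $\exp(r_1)\cosh2r_2+\exp(-r_1)\cosh2r_3$, and the other two add up to its negative. The remaining coefficients follow by cyclic symmetry and by $r\mapsto-r$. So any three of the equations imply the fourth.

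Let $f_1,f_2,f_3$ be three of the forms $\Phi_i\circ K\in E^*$. By \eqref{eq:K} and $i_1i_2i_3=1$, to first order on $\mathcal N$ we have
\begin{align*}
\Phi_i(K\zeta')&=\sum_ai_a\Big(\tfrac12\delta_a\zeta_a'+r_a(\zeta'_{a+1}-\zeta'_{a-1})+2(r\times i)_a\zeta'_a\Big)\\
&=\sum_ai_a\Big(\tfrac12\delta_a\zeta'_a-r_a(\zeta'_{a+1}-\zeta'_{a-1})\Big).
\end{align*}
For each $a$, the forms $\zeta'_a$ and $\zeta'_{a+1}-\zeta'_{a-1}$ are a basis of $E^*$. The three chosen vertices $i$ are a basis of $\R^3$. So $(f_1,f_2,f_3)$ can replace $(r,\delta)$ as coordinates.
\end{proof}

\subsection{Topology of the neighbourhood}

\begin{proof}[Proof of Theorem \ref{teo:proj} --- case (3)]
By Lemma \ref{lem:selfdual}, we must describe the self-dual representations near $\rho_*$ whose sextuple lies in $\mathcal N$. Let $\tau$ be a local coordinate for the line $\R p_o\subset L_o$, vanishing at $\rho_*$. The line $\R m_o$ is determined by $B(p_{-o},m_o)=0$. So our space embeds in $\mathcal N\times\R$, and we find its image.

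\step1 If $\zeta=0$, the holonomy is trivial, so every small $\tau$ occurs. If $\zeta\ne0$, the equations $f_a(\zeta)=0$ are necessary, by Lemmas \ref{lem:hexagon} and \ref{lem:three}.

\step2 Suppose $\zeta\neq0$ and $f_a(\zeta)=0$ for all $a$. We show that the holonomy group is abelian. Attach a disc to the 1-skeleton of the cube along each Petrie hexagon. Each edge lies in two hexagons, and each pair of edges at a vertex lies in one. So we obtain a closed surface of Euler characteristic $8-12+4=0$. Orient each hexagon so that its edges run through the three axes in cyclic order. Every oriented edge then occurs once, so the surface is orientable. It is a torus, the classical Petrie dual of the cube. By Lemma \ref{lem:hexagon}, the holonomy factors through its fundamental group $\Z^2$.

\step3 Under the same assumptions, we show that exactly one $\tau$ occurs. Let $H_X\in\GL(L_o)$ be the holonomy around the face $X$, based at $o$ by a fixed path. It is analytic on $\mathcal N$ and trivial where $\zeta=0$. So $H_X=\id+M_X\zeta$, for an analytic family of linear maps $M_X\colon E\to\mathrm{End}(L_o)$.

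We compute $M_X$ at $b_0$ in the bases $(w_i,e+\eta_i)$ of Section \ref{sec:slice}. By \eqref{eq:transport} and \eqref{eq:first}, the derivative of $T_{ij}$ in the direction $(\dot b,y,z)=(0,y,-y)$ is
\[
\begin{pmatrix}0&\omega_j(\eta_i)\\ \theta_j(w_i)&0\end{pmatrix}=-\sqrt2\,\epsilon_i(y_X+y_Y)\,\Theta,\qquad\Theta=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
As in \eqref{eq:circ}, the derivative of $H_{e_a}$ is $\pm2\sqrt2(y_{a+1}-y_{a+2})\Theta$. These three coefficients vanish together only for $y=0$. By compactness, near $b_0$ and for every unit vector $\zeta'\in E$, some $M_X\zeta'$ is close to a multiple of $\Theta$ that is bounded away from zero.

Take $\zeta'=\zeta/|\zeta|$. Then $H_X$ has two distinct real eigenvalues. Its eigenlines are close to those of $\Theta$, which are the lines $\R(e\pm\bar w_o)$ of $\rho_*$. By Step 2, the whole holonomy group preserves them. By Lemma \ref{lem:split}, the sextuple has exactly one extension near $\rho_*$. By uniqueness, this extension is self-dual. Call its coordinate $\tau_0(f,\zeta)$.

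\step4 Let $\Sigma$ be the closure of $\{\zeta\ne0,\ f_a(\zeta)=0\text{ for all }a\}$. The function $\tau_0$ extends continuously to $\Sigma$. Indeed, it tends to $0$ at the origin by Step 3. As we approach a point $(f,0)$ with $f\neq0$, the line $\R\zeta$ tends to the common kernel of the $f_a$, so the eigenlines of Step 3 converge.

Extend $\tau_0$ to $\mathcal N$ by Tietze's theorem, and replace $\tau$ by $\tau-\tau_0$. The image becomes $\{\tau\zeta=0,\ f_1(\zeta)=f_2(\zeta)=f_3(\zeta)=0\}$, as required.
\end{proof}

\section{Global rigidity in hyperbolic, AdS and HP geometry}\label{sec:global}

In this section we prove Theorem \ref{teo:global} and Corollary \ref{cor:faithful}. For $\kappa=\pm1$, the bracket $\langle\cdot,\cdot\rangle$ now denotes the bilinear form of $q_\kappa$ on $V$.

\subsection{The bent circles}\label{sec:bent}

Let $\kappa=1$. Set $\ell_{-e_1}=e_0+\sqrt2\,e_4$, and $\ell_X=\bar\ell_X$ for the other five faces. Consider the isotropic vectors $\nu_i=\sqrt2\,e_0+i_2e_2+i_3e_3$. For $\xi\in\R^2$, set
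\[
h_i(\xi)=i_2i_3\,\xi_1e_1+\xi_2e_4+\begin{cases}i_2i_3\,\xi_1\nu_i&\text{if }i_1=1,\\ \xi_2\nu_i&\text{if }i_1=-1.\end{cases}
\]
Then $h_i(\xi)$ is orthogonal to $\ell_X$ whenever $i\in X$. If $i$ and $j$ are equal or adjacent, then $\langle h_i(\xi),h_j(\xi')\rangle=\pm\,\xi\cdot\xi'$. Here one uses that $\langle\nu_i,\nu_j\rangle$ is $0$ if $i_2i_3=j_2j_3$, and $-2$ otherwise.

\begin{defi}[Bent circles]
For $\vartheta\in\R/\pi\Z$, let $\hat\rho_\vartheta$ be the hyperbolic representation with the letters above and
\[
p_i=h_i(\sin\vartheta,\cos\vartheta),\qquad m_i=h_i(\cos\vartheta,-\sin\vartheta).
\]
The \emph{bent circles} are this circle and its images under the cyclic permutations of the axes of the cube.
\end{defi}

The 22 reflections are distinct exactly when $\vartheta\notin\frac\pi4\Z$. The letter vectors span $V$, so no $\hat\rho_\vartheta$ is conjugate to a $\rho^G_t$.

\begin{prop}\label{prop:connected}
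The representations $\rho_0$ and $\hat\rho_0$ are joined by a path in $\Hom(\G,\Isom(\Hyp^4))$.
\end{prop}

\begin{proof}
Take $h\in\Span(e_0,e_2)$ and $c\in\R$ with $\langle h,h\rangle+c^2>0$ and $\langle h,\nu_i\rangle<0$ for all $i$. Set $c_i=-c/\langle h,\nu_i\rangle$. Keep $\ell_X=\bar\ell_X$ for $X\neq\pm e_1$. On the face $e_1$ and its vertices, use
\[
\ell_{e_1}=h+ce_1,\qquad p_i=e_4,\qquad m_i=e_1+c_i\nu_i.
\]
On the face $-e_1$ and its vertices, use either of the two triples
\[
(\ell_{-e_1},p_i,m_i)=(h-ce_1,\ e_4,\ -e_1+c_i\nu_i)\quad\text{or}\quad(h+ce_4,\ e_4+c_i\nu_i,\ e_1).
\]
Both choices satisfy all the orthogonality relations. For $(h,c)=(e_0,\sqrt2)$ they give $\rho_0$ and $\hat\rho_0$, and for $c=0$ they coincide. Now move $h$ linearly to $e_0+\frac65e_2$, and then let $c$ decrease to $0$.
\end{proof}

A cyclic permutation of the axes changes $\rho_0$ by conjugation by a rotation. So Proposition \ref{prop:connected} proves the last sentence of Theorem \ref{teo:global}.

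\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{teo:global} --- hyperbolic and AdS cases]
For later use, we allow any 22 distinct linear reflections in $\Or(q_\kappa)$, whatever the type of their vectors. Such a reflection is determined by its vector, so Lemma \ref{lem:cusp} applies to every edge. It shows that all the $\langle\ell_X,\ell_X\rangle$ have the same sign. Changing the sign of the form if necessary, we normalise $\langle\ell_X,\ell_X\rangle=1$. Then $\langle\ell_X,\ell_Y\rangle=\pm1$ for adjacent faces. Each $n_{ij}$ is isotropic and orthogonal to the six vectors of its edge.

\step1 Let $X,Y,Z$ be the faces at a vertex $i$. Their vectors lie in the non-degenerate 3-space $U_i=\{p_i,m_i\}^\perp$. Choose signs so that $\langle\ell_X,\ell_Y\rangle=\langle\ell_X,\ell_Z\rangle=-1$. Then
\[
\langle\ell_X+\ell_Y,\ell_X+\ell_Z\rangle=\langle\ell_Y,\ell_Z\rangle-1 .
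\]
If $\langle\ell_Y,\ell_Z\rangle=-1$, we call $i$ \emph{regular}. In this case the three letter vectors span $U_i$, and the three lines $\R n_{ij}$ at $i$ are pairwise non-orthogonal. Otherwise these lines are isotropic and pairwise orthogonal in $U_i$, so they coincide.

\step2 We show that either all vertices are regular or none is. As we go around a face $X$, the line $\R n_{ij}$ changes exactly at the regular vertices. So $X$ cannot have exactly one.

Suppose it has exactly two, $i$ and $j$, and let $\R n,\R n'$ be the two lines. By Lemma \ref{lem:cusp}, $p_j\in\Span(p_i,n)$. Both $p_i$ and $p_j$ are orthogonal to $n'$, while $n$ is not. So $\R p_i=\R p_j$, which is excluded.

Suppose it has exactly three. Scale generators $n_1,n_2,n_3$ of the three lines so that their pairwise products are equal. They span a non-degenerate subspace of $\ell_X^\perp$, with orthogonal line $\R\nu$. The planes $L_i$ at the three regular vertices are $\Span(h_l,\nu)$, where $h_l=2n_l-(n_1+n_2+n_3)$. Projection along $n_3$ fixes $\nu$ and sends $h_1$ to $-h_2$, and similarly for the other two. So the composition of the three projections is $\mathrm{diag}(-1,1)$. By Lemma \ref{lem:cusp} it preserves $\R p_i$ and $\R m_i$. One of these lines is therefore $\R\nu$ at all three vertices, which is again excluded.

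Each face thus has zero or four regular vertices, and the claim follows. If no vertex is regular, all the lines $\R n_{ij}$ coincide and we are in case (3).

\step3 Now assume all vertices are regular, so the sextuple is cusped. At each vertex, the three numbers $-\langle\ell_X,\ell_Y\rangle$ have product $1$. Since the sphere is simply connected, we can choose signs so that $\langle\ell_X,\ell_Y\rangle=-1$ for all adjacent faces. Set $D_X=1-\langle\ell_X,\ell_{-X}\rangle$ and $D_a=D_{e_a}$. We claim that
\begin{equation}\label{eq:quantised}
D_aD_{a+1}\in\{0,8,16\}\qquad\text{for all }a.
\end{equation}

Let $Y_l$, for $l\in\Z/4\Z$, be the faces adjacent to $X$, and set $n_l=\ell_X+\ell_{Y_l}$. Then $\langle n_l,n_{l+1}\rangle=-2$ and $\langle n_l,n_{l+2}\rangle=-D_{Y_l}$. Transport the vector of a positive generator around $X$. We obtain vectors $h_l=h_{l-1}+t_ln_l$, for $l\in\Z$, with $h_l$ orthogonal to $n_l$ and $n_{l+1}$. All $t_l$ are non-zero, since the reflections are distinct. Transport is isometric and preserves the splitting, so $h_{l+4}=\varepsilon h_l$ and $t_{l+4}=\varepsilon t_l$ with $\varepsilon=\pm1$.

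The vector $h_{l+1}-h_{l-2}$ is orthogonal to $n_{l+2}$, so $D_{Y_l}t_l=-2(t_{l-1}+t_{l+1})$. Applying this twice,
\[
(D_{Y_1}D_{Y_2}-8)\,t_l=4(t_{l-2}+t_{l+2}).
\]
If $\varepsilon=-1$, then $D_{Y_1}D_{Y_2}=8$. If $\varepsilon=1$, then $(D_{Y_1}D_{Y_2}-8)^2=64$. This proves \eqref{eq:quantised}.

\step4 Set $d_a=\ell_{e_a}-\ell_{-e_a}\ne0$ and $s_a=\ell_{e_a}+\ell_{-e_a}$. The $d_a$ are orthogonal to each other and to $s_1,s_2,s_3$, and $\langle d_a,d_a\rangle=2D_a$.

Suppose some $D_a=0$. Then $d_a$ is isotropic and orthogonal to all the letter vectors. Both $U_i$ and $L_i=U_i^\perp$ then contain isotropic vectors, so $\kappa=-1$. We are in case (4).

Otherwise the $s_a$ lie in a non-degenerate plane. So the matrix
\begin{equation}\label{eq:gram}
\tfrac12\big(\langle s_a,s_{a'}\rangle\big)=\begin{pmatrix}2-D_1&-2&-2\\-2&2-D_2&-2\\-2&-2&2-D_3\end{pmatrix}
\end{equation}
is singular. Two of the three products in \eqref{eq:quantised} are equal, so after a cyclic permutation $D_2=D_3=D$. The determinant is then $(4-D)(D_1D-2D-8)$. Since $D_1D\in\{8,16\}$, the second factor is $-2D$ or $2(4-D)$. Hence $D=4$, and $D_1\in\{2,4\}$. The form has at least three positive directions, so its sign was not changed.

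If $D_1=4$, then $s_1=s_2=s_3$, and an isometry sends each $\ell_X$ to $\bar\ell_X$. If $D_1=2$, the Gram matrix of the letters has rank five and equals that of Section \ref{sec:bent}. Then $\kappa=1$, and an isometry identifies the two sextuples.

By Lemma \ref{lem:split}, $\rho$ is determined by its sextuple and an orthogonal splitting of $L_o$. In the second case, the $\hat\rho_\vartheta$ realise all such splittings. In the first case, the $\rho_t^G$ realise all of them except the one with $\R m_o=\R e$, for which the negative reflections coincide. So we are in case (1) or (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:global} --- HP case]
We use the isomorphism $G_{\HP^4}\cong\Isom(\R^{1,3})$ of \cite[Section 5]{RSb}. Reflections with non-degenerate mirror become point reflections. The other reflections become reflections in timelike affine hyperplanes.

Let $O_i\in W$ be the centre of $\rho(i^+)$. Distinct point reflections do not commute, so the other generators are reflections in hyperplanes. Call their unit normals $\ell_X$ and $m_i$. For an edge $ij=X\cap Y$, the four distinct hyperplanes of $X,Y,i^-,j^-$ contain both $O_i$ and $O_j$. So the three vectors
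\[
O_j-O_i,\qquad m_j-\langle m_i,m_j\rangle m_i,\qquad n_{ij}=\ell_Y-\langle\ell_X,\ell_Y\rangle\ell_X
\]
are non-zero and pairwise orthogonal in the non-degenerate plane $\{m_i,\ell_X\}^\perp$. Hence they span the same isotropic line, and $\langle\ell_X,\ell_Y\rangle=\pm1$.

Step 1 above applies with $U_i=m_i^\perp$. Suppose a face has exactly two or three regular vertices. The corresponding lines $\R n_{ij}$ are then independent. Since the polygon of the $O_i$ closes up, the centres at these vertices coincide, which is excluded. So again all vertices are regular or none is. If none is, all the $O_i$ lie on one lightlike line orthogonal to all the normals. The lightlike hyperplane containing this line is a common point at infinity of the mirrors, and we are in case (3).

If all vertices are regular, define $D_a,d_a,s_a$ as above. We have $d_a\ne0$, for otherwise $U_i=U_j$ along an edge parallel to $e_a$. Also $D_a\ne0$, for otherwise $d_a$ would be an isotropic vector in $U_i^\perp=\R m_i$. So the $s_a$ lie on a line, and \eqref{eq:gram} has rank at most one. This forces $D_1=D_2=D_3=4$. After conjugation, $\ell_X=\bar\ell_X$ and $m_i=\pm\bar w_i$.

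By \eqref{eq:edge}, $O_j-O_i=t_{ij}(\bar w_j-\bar w_i)$ for some $t_{ij}\ne0$. The four vectors $\bar w_j-\bar w_i$ around a face span a 3-space, so their only relation is that their sum is zero. Hence $t_{ij}=t$ is constant. After a translation, $O_i=t\bar w_i$. This is the representation $\rho_t^G$.
\end{proof}

\subsection{Faithful representations}

\begin{lemma}\label{lem:faithful}
Let $\kappa=\pm1$. A faithful representation $\rho\colon\G\to\Or(q_\kappa)$ sends each generator to a reflection or to the negative of a reflection.
\end{lemma}

\begin{proof}
Consider the three infinite dihedral groups attached to an edge. For each one, choose a non-zero element $A_l\in\mathfrak{so}(5,\C)$ in the Lie algebra of the Zariski closure of its image. The $A_l$ commute. The two generators of the $l$-th group send $A_l$ to $-A_l$ and fix the other two. So the $A_l$ span a 3-dimensional abelian subalgebra $\mathfrak a$.

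The centraliser of a non-zero semisimple element of $\mathfrak{so}(5,\C)$ is a Cartan subalgebra or is isomorphic to $\mathfrak{gl}(2,\C)$. Neither has a 3-dimensional abelian subalgebra. So $\mathfrak a$ consists of nilpotent elements, and lies in the nilradical $\mathfrak n$ of a Borel subalgebra. The algebra $\mathfrak n$ has dimension four and a 1-dimensional centre. It therefore has at most one 3-dimensional abelian subalgebra, since two would meet in a central plane. Hence $\mathfrak a=\nu\wedge\nu^\perp$ for an isotropic vector $\nu\in\C^5$.

Each of the six generators normalises $\mathfrak a$, so up to sign its image fixes $\nu$. It then acts trivially on $\C^5/\nu^\perp$, and with eigenvalues $-1,1,1$ on $\nu^\perp/\C\nu\cong\mathfrak a$. So it is a reflection.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:faithful}]
Any choice of signs for the generators defines a homomorphism $\G\to\{\pm\id\}$. By Lemma \ref{lem:faithful}, we can multiply $\rho$ by one of these so that all generators go to linear reflections. The result is still faithful, because $\G$ has trivial centre. So the classification above applies.

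In cases (3) and (4), the proof gives an isotropic vector $\nu$ that is fixed by all the letters. The group they generate acts on the 3-dimensional space $\nu^\perp/\R\nu$ with abelian kernel. In case (3), all the letter vectors agree up to sign modulo $\nu$. In case (4), each $d_a$ is orthogonal to $\ell_{e_{a+1}}$ and $\ell_{e_{a+2}}$, which span a degenerate plane modulo $\nu$. So $d_a$ is isotropic and $D_a=0$. Then $d_a$ is orthogonal to all the letter vectors, and hence lies in $\R\nu$. In both cases the products $\rho(X)\rho(-X)$ lie in the abelian kernel. This contradicts faithfulness, since the letters generate a free product of six copies of $\Z/2\Z$.

So only cases (1) and (2) occur. For $\kappa=1$ all the vectors are then spacelike. If the original representation takes values in $\Isom(\Hyp^4)$, no sign was therefore changed. This proves the first two assertions.

Finally, write $t=\tan\vartheta$, and let $i,j$ be opposite vertices of the face $e_1$. For both $\rho_t^G$ and $\hat\rho_\vartheta$, the unit vectors satisfy
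\[
\langle p_i,p_j\rangle=1-4\sin^2\vartheta,\qquad\langle m_i,m_j\rangle=1-4\cos^2\vartheta.
\]
In a discrete faithful representation the mirrors of non-commuting generators are disjoint, so both numbers are at most $-1$. Thus $\vartheta=\pm\pi/4$. The representations $\hat\rho_{\pm\pi/4}$ are not faithful, and $\rho^G_{\pm1}$ are conjugate to the inclusion.
\end{proof}

\begin{thebibliography}{LMR22}

\bibitem[CL15]{CL} S.~Choi and G.-S.~Lee. Projective deformations of weakly orderable hyperbolic Coxeter orbifolds. \emph{Geom. Topol.} 19 (2015), 1777--1828.

\bibitem[CS26]{CS} S.~Choi and Y.~Seo. Reflection character varieties in $\SL_\pm(n,\R)$ for 2-perfect labeled truncation polytopes. arXiv:2611.21700.

\bibitem[Dan13]{Dan} J.~Danciger. A geometric transition from hyperbolic to anti-de Sitter geometry. \emph{Geom. Topol.} 17 (2013), 3077--3134.

\bibitem[JM87]{JM} D.~Johnson and J.~J.~Millson. Deformation spaces associated to compact hyperbolic manifolds. In \emph{Discrete groups in geometry and analysis}, Progr. Math. 67 (1987), 48--106.

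\bibitem[KS10]{KS} S.~P.~Kerckhoff and P.~A.~Storm. From the hyperbolic 24-cell to the cuboctahedron. \emph{Geom. Topol.} 14 (2010), 1383--1477.

\bibitem[LMR22]{LMR} G.-S.~Lee, L.~Marquis and S.~Riolo. A small closed convex projective 4-manifold via Dehn filling. \emph{Publ. Mat.} 66 (2022). arXiv:1910.11649.

\bibitem[MR18]{MR} B.~Martelli and S.~Riolo. Hyperbolic Dehn filling in dimension four. \emph{Geom. Topol.} 22 (2018), 1647--1716.

\bibitem[Por25]{Por} J.~Porti. Deforming reducible representations of surface and 2-orbifold groups. \emph{Geom. Dedicata} 219 (2025), article 54.

\bibitem[RS22a]{RSa} S.~Riolo and A.~Seppi. Geometric transition from hyperbolic to anti-de Sitter structures in dimension four. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 23 (2022). arXiv:1908.05112.

\bibitem[RS22b]{RSb} S.~Riolo and A.~Seppi. Character varieties of a transitioning Coxeter 4-orbifold. \emph{Groups Geom. Dyn.} 16 (2022), 779--842. arXiv:2006.15847.

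\bibitem[Vin71]{Vin} \`E.~B.~Vinberg. Discrete linear groups generated by reflections. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 35 (1971), 1072--1112.

\end{thebibliography}

\end{document}
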